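# The Exact Strength of Spector's Bar Recursion in Martin-Löf Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spector showed that System T with bar recursion captures the provably recursive functionals of classical analysis. Schwichtenberg showed that the rule of bar recursion adds nothing to T at type levels 0 and 1, and Oliva and Steila made this elimination explicit. We determine what bar recursion adds to dependent types. For each $n\ge1$, Martin-Löf type theory with $n$ universes and the rule of bar recursion defines exactly the provably recursive type 2 functionals of a classical theory $\mathsf K_n$. This theory is analysis with dependent choice, extended by $n$ iterations of the halting problem for Kleene recursion in the quantifier $\exists^3$. The class of functionals does not grow if one adds W-types, equality reflection, Markov's principle and dependent bar recursion with parameters. One universe already goes beyond System F, and each further universe gives new functions. The whole hierarchy stays below third-order arithmetic with $\Sigma^2_1$ choice.

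## 1. Introduction

Gödel's functional interpretation [8] reduces arithmetic to System T. Spector [22] extended it to classical analysis by adding the scheme

$$
\mathsf{BR}(G,H,Y)(s)=\begin{cases}G(s)&\text{if }Y(\hat s)<|s|,\\ H(s)(\lambda x.\,\mathsf{BR}(G,H,Y)(s*x))&\text{otherwise.}\end{cases}\tag{1}
$$

Here $s:\tau^*$ is a finite sequence, $\hat s$ is its extension by a default element, $Y:(\mathbb N\to\tau)\to\mathbb N$, and the values have type $\sigma$.

How much (1) adds depends on the types available. Schwichtenberg [19] proved that T is closed under the *rule* of bar recursion, in which $Y$ is a closed term, when $\tau$ has level 0 or 1. Oliva and Steila [15] constructed an explicit T-term for $\lambda G,H,s.\,\mathsf{BR}(G,H,Y)(s)$ in this case. Closure fails from level 2 on, and over all finite types the rule is as strong as the full scheme [9].

Martin-Löf type theory extends T by dependent types and universes, and its strength without bar recursion is well understood. With finitely many universes it reaches $\Gamma_0$ [1, 5]. With one universe and W-types it already exceeds $\Delta^1_2$-comprehension with bar induction [21]. With bar recursion, Spector's theorem gives analysis as a lower bound, but leaves open whether universes and W-types then contribute anything.

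We settle this for each number of universes. Let $\mathsf K_n$ be classical analysis with $n$ iterated Kleene jumps in the quantifier $\exists^3$ over the reals. We prove that the following classes of type 2 functionals coincide (Theorem 4.7 and Corollary 4.8):

- the provably recursive functionals of $\mathsf K_n$;
- those definable in intensional type theory with $n$ universes and the rule of bar recursion;
- those definable in extensional type theory with $n$ universes, W-types, Markov's principle and dependent bar recursion.

The first two classes give Spector's theorem for dependent types. The last two give a closure theorem: in the presence of the rule, all the additional principles can be eliminated. Universes cannot be eliminated, since each one gives new number-theoretic functions.

Section 2 introduces $\mathsf K_n$. The proof then has two parts. In Section 3 we model the strong type theory in $\mathsf K_n$, taking a universe to consist of all partial equivalence relations decidable from $\exists^3$ and the previous jumps. In Section 4 we give a Dialectica interpretation of $\mathsf K_n$ in the weak type theory. There bar recursion is used to construct *types*, namely small predicates that describe convergent Kleene computations.

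### 1.1. Bar recursion in type theory

For $n\geq1$, let $\mathsf{ML}_n$ be intensional Martin-Löf type theory with the types $0$, $1$, $\mathbb N$, $A+B$, $A^*$, $\Pi$, $\Sigma$, $\mathrm{Id}$ and Tarski-style universes $(U_k,\mathrm{El}_k)$ for $k<n$. Each universe is closed under these type formers. The universe $U_{k+1}$ contains codes for $U_k$ and for each $\mathrm{El}_k(a)$. As usual, formers and eliminators also apply to types that have no code.

**Definition 1.1 (The rule of bar recursion).** The theory $\mathsf{ML}_n+\mathsf{BR}$ has a constant for $\lambda G,H,s.\,\mathsf{BR}(G,H,Y)(s)$ whenever the types $\tau,\sigma$, the default element of $\tau$ and the term $Y$ are closed. The two cases of (1) are postulated as inhabitants of identity types.

**Definition 1.2 (The strong theory).** The theory $\mathsf{ML}^+_n$ extends $\mathsf{ML}_n$ by:

- W-types, under which every universe is also closed;
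- equality reflection, and hence function extensionality;
- Markov's principle;
- dependent bar recursion. In any context, given $d:\tau$, $Y:(\mathbb N\to\tau)\to\mathbb N$, a family $C(s)$ over $\tau^*$, and
$$G:\Pi s.\,\big(Y(\hat s)<|s|\to C(s)\big),\qquad H:\Pi s.\,\big((\Pi x.\,C(s*x))\to C(s)\big),$$
we have $\mathsf{BR}(G,H,Y):\Pi s.\,C(s)$ satisfying (1), where $G$ also receives the proof of the inequality.

Thus $\mathsf{ML}_n^+$ contains $\mathsf{ML}_n+\mathsf{BR}$, and it has decidable bar induction at every type.

**Remark 1.3 (Related work).** Coquand and Spiwack [4] proved strong normalisation for type theory with a program for the double negation shift. They deduced from Spector's theorem that this system reaches the strength of analysis. Friedrich [6] studied interpretations going beyond analysis by means of game quantifiers. The method of [15] has been developed further, for T, by Kawai [10] and Xu [23].

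The closest precedent for our answer is semantic. Normann [14] showed that the hierarchy of domains with totality generated by dependent products closes at the first ordinal not recursive in $\exists^3$ and any real. This suggested the theories $\mathsf K_n$, although our proofs do not use his theorem.

We also use several known techniques. Section 3 combines the models of Beeson and Allen [3, 2] with the continuity argument for bar recursion that goes back to Scarpellini [17]. Lemma 4.4 adapts Howard's interpretation of bar induction and his reduction of the scheme to the rule [9]. Dialectica constructions in which counterexample types depend on the witness appear in [13]. The analysis of divergent Kleene computations by descending sequences is due to Moschovakis [12].

**Notation 1.4.**

- A *real* is an element of $\mathcal B=\mathbb N\to\mathbb N$. Equality of reals is pointwise.
- $j^\frown x$ is $x$ with the number $j$ prefixed, and $x^+$ is $x$ with its first value removed.
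- $\bar x k$ codes the first $k$ values of $x$.
- $\langle x,y\rangle$ is a pairing of reals, and $(f)_i$ is the $i$-th real coded by $f$.
- A *predicate* $V(c,m)$ takes a real and a number, and respects equality of reals. We put $\operatorname{dom}V=\{c:\exists m\,V(c,m)\}$. We call $V$ *single-valued at $c$* if $V(c,m)$ holds for at most one $m$.

## 2. Kleene Recursion over Analysis

The language $L_0$ has variables for numbers and reals. Number terms are built using primitive recursive function symbols, $x(t)$ and $\bar xt$. Real terms are variables and abstractions $\lambda k.t$. Atomic formulas are equations between number terms. The theory $\mathsf K_0$ consists of classical logic, the defining equations, induction, and

$$
\forall x\exists y\,\varphi(x,y)\to\forall x\exists f\,\big((f)_0=x\wedge\forall i\,\varphi((f)_i,(f)_{i+1})\big).\tag{DC}
$$

DC implies full comprehension, so $\mathsf K_0$ is classical analysis. It also implies induction along any definable relation that has no infinite descending sequence.

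Let $\Phi_i(x)$ be the least $m$ such that the $i$-th arithmetical formula holds of $(m,x)$, or $0$ if there is none. This is definable in $\mathsf K_0$ uniformly in $i$.

**Definition 2.1.** Given predicates $J_1,\dots,J_k$ and $V$, we define a predicate $\Gamma_k(V)$. Read a real $c=e^\frown x$ as the program $e$ with input $x$. Then $\Gamma_k(V)(c,m)$ means:

1. if $e=\langle1,i\rangle$: $m=\Phi_i(x)$;
2. if $e=\langle2,l\rangle$ with $1\le l\le k$: $m$ is the truth value, $1$ or $0$, of $J_l(x^+,x(0))$;
3. if $e=\langle3,i\rangle$: $V(c',m)$, where $c'=\lambda j.\Phi_i(j^\frown x)$;
4. if $e=\langle4,e_1,e_2\rangle$: for some $j$, both $V(e_2^\frown x,j)$ and $V(e_1^\frown j^\frown x,m)$;
5. if $e=\langle5,e_1\rangle$: every $c_y=e_1^\frown\langle x,y\rangle$ is in $\operatorname{dom}V$, and either $m=1$ and $\exists y\,V(c_y,1)$, or $m=0$ and $\forall y\,\exists j\neq1\,V(c_y,j)$;
6. otherwise: $m=0$.

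We write $c'\prec_Vc$ if $c'$ is consulted by the clause for $c$. In clause 3 this is the displayed $c'$, and in clause 5 it is any $c_y$. In clause 4 it is $e_2^\frown x$, or any $e_1^\frown j^\frown x$ with $V(e_2^\frown x,j)$. The other clauses consult nothing.

**Definition 2.2.** The language $L_n$ adds predicate symbols $J_1,\dots,J_n$ to $L_0$. The theory $\mathsf K_n$ extends the schemes of $\mathsf K_0$ to $L_n$ and says that each $J_l$ respects equality. For $k<n$ and all $L_n$-formulas $\varphi(c,m)$, it has the axioms

$$
\Gamma_k(J_{k+1})\subseteq J_{k+1},\qquad \Gamma_k(\varphi)\subseteq\varphi\ \to\ J_{k+1}\subseteq\varphi .
$$

These clauses are a form of Kleene's schemes [11] for real inputs, relative to $\exists^3$ and $J_1,\dots,J_k$. The arithmetical initial functions are a convenience, as they are computable from $\exists^3$. So $J_{k+1}$ is the graph of the universal partial function, and its domain is the halting problem. Clause 3 lets a program compute which program to call, which gives definition by cases and the recursion theorem.

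**Lemma 2.3** ($\mathsf K_k$, with predicate parameters $V,V'$). *Write $\Gamma$ for $\Gamma_k$.*

1. *$\Gamma(V)$ and $\prec_V$ are monotone in $V$. If $\Gamma(V)(c,m)$, and $V(c',j)$ implies $V'(c',j)$ for all $c'\prec_Vc$ and all $j$, then $\Gamma(V')(c,m)$.*
2. *If $V$ is single-valued at every $c'\prec_Vc$, then $\Gamma(V)$ is single-valued at $c$.*
3. *If $V\subseteq V'$, $V'$ is single-valued on $\operatorname{dom}V$, and $c\in\operatorname{dom}\Gamma(V)$, then every $c'\prec_{V'}c$ lies in $\operatorname{dom}V$.*
4. *If $\operatorname{dom}V$ contains every $c'\prec_\emptyset c$ and $\operatorname{dom}V'$ contains every $c'\prec_Vc$, then $c\in\operatorname{dom}\Gamma(V\cup V')$.*

*Proof.* Part 1 holds because $V$ occurs positively, and only at consulted arguments. For the other parts, only clauses 4 and 5 need comment.

Consider clause 4. In part 2 the intermediate value $j$ is unique, hence so is the result. In part 3 the $j$ witnessing $c\in\operatorname{dom}\Gamma(V)$ is the only $V'$-value of $e_2^\frown x$. In part 4, $V$ supplies $j$ and $V'$ supplies the result.

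In clause 5 the consulted arguments do not depend on $V$. A value exists exactly when they all have one, and it is unique if theirs are. ∎

For a real $p$ put $p[y]=p(0)^\frown\langle p^+,y\rangle$. Call $p$ a *$k$-name* if $p[y]\in\operatorname{dom}J_{k+1}$ for all $y$. It then *names* the set $X_p=\{y:J_{k+1}(p[y],1)\}$. Relations are treated as sets of tuples.

**Lemma 2.4** ($\mathsf K_n$). *Let $k<n$.*

1. *$J_{k+1}$ is single-valued.*
2. *For each $L_k$-formula $\varphi(y,z,X_1,\dots,X_r)$ with set variables $X_i$, there is an $e$ such that, for all $k$-names $p_i$, the real $e^\frown\langle z,p_1,\dots,p_r\rangle$ is a $k$-name of $\{y:\varphi(y,z,X_{p_1},\dots,X_{p_r})\}$.*
3. *There is an $e$ such that, if $p$ and all members of $X_p$ are $k$-names, then $e^\frown p$ is a $k$-name of $\{\langle q,y\rangle:q\in X_p\wedge y\in X_q\}$.*
4. *For each arithmetical operator $F$ on reals, there is an $e$ such that $e^\frown z$ is a $k$-name of $X_{F(z)}$ whenever $F(z)$ is a $k$-name.*

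*Proof.* Write $J=J_{k+1}$ and $\Gamma=\Gamma_k$.

(1) Leastness applied to $\Gamma(J)$ gives $J=\Gamma(J)$. Let $\varphi$ be the restriction of $J$ to the arguments where it is single-valued. If $\Gamma(\varphi)(c,m)$, then by Lemma 2.3(3) every $c'\prec_Jc$ is in $\operatorname{dom}\varphi$. By Lemma 2.3(2) we get $\varphi(c,m)$. Hence $J\subseteq\varphi$.

(2) By induction on $\varphi$ we write a program computing its truth value, using clause 3 to rearrange inputs. Equations use clause 1, the atoms $J_l$ use clause 2, and $t\in X_{p_i}$ is decided by calling $p_i[t]$. Connectives use clause 4 and a truth table. Quantifiers use clause 5, with numbers coded as reals.

(3) By clause 4, first evaluate $p[q]$. By clause 3, call $q[y]$ if the result was $1$, and a program returning $0$ otherwise.

(4) This is an instance of clause 3. ∎

## 3. A Model of Bar Recursion

We work in $\mathsf K_n$ with Scott's graph model $P\omega$ [20], identifying sets of numbers with their characteristic functions. Application is $u\cdot v=\{m:\exists j\,((j,m)\in u\wedge E_j\subseteq v)\}$, where $E_j$ is the $j$-th finite set. A continuous function $F$ is represented by its graph $\{(j,m):m\in F(E_j)\}$.

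The model interprets the untyped $\lambda$-calculus with numerals $\{m\}$, successor, predecessor, zero test, pairs $(u,v)$, projections $u_0,u_1$ and fixed points. Each term denotes an arithmetical operation. These facts are provable in $\mathsf K_0$.

We interpret terms of $\mathsf{ML}_n^+$ by erasing their type annotations. Eliminators and $\mathsf{BR}$ become the evident recursive programs, Markov's principle becomes unbounded search, and reflexivity proofs become $\{0\}$. Codes are interpreted in Lemma 3.1.

To each type expression we assign an $L_n$-formula $u\sim v$, intended to define a partial equivalence relation (PER) on $P\omega$.

- For $0$ it is false, and for $1$ it is true. For $\mathrm{Id}_A(a,b)$ it is $a\sim_Ab$.
- For $\mathbb N$ it says that $u=v=\{m\}$ for some $m$.
- For sums and lists it says that the tags or lengths are the same numeral and the components are related.
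- For $\Pi y{:}A.B$ it says that $u\cdot y\sim_{B(y)}v\cdot y'$ whenever $y\sim_Ay'$.
- For $\Sigma y{:}A.B$ it says that $u_0\sim_Av_0$ and $u_1\sim_{B(u_0)}v_1$.
- For $\mathrm Wy{:}A.B$, call $(u_1\cdot y,\ v_1\cdot y')$ a *child* of $(u,v)$ if $u_0\sim_Av_0$ and $y\sim_{B(u_0)}y'$. Then $u\sim v$ says that no infinite sequence of successive children starts at $(u,v)$, and that every pair reached in zero or more steps has $\sim_A$-related first components.

For universes, let $\nu(a)=e^\frown a_1$, where $e$ is the least element of $a_0$, or $0$ if there is none. The relation $\mathrm{El}_k(a)$ is $\{(u,v):J_{k+1}(\nu(a)[\langle u,v\rangle],1)\}$. We put $a\sim_{U_k}a'$ if $\nu(a)$ and $\nu(a')$ are $k$-names and $\mathrm{El}_k(a)=\mathrm{El}_k(a')$ is a PER.

Validity of judgements is defined as usual, by quantifying over pairs of componentwise related environments. A type must give the same PER in both environments, and a term must give related elements. Equal types must give the same PER, and equal terms must give related elements.

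**Lemma 3.1** ($\mathsf K_n$). *Each $U_k$ is closed under all type formers, including W, by codes that are $\lambda$-terms in the component codes. If $k+1<n$, then $U_{k+1}$ has such codes for $U_k$ and $\mathrm{El}_k(a)$.*

*Proof.* Suppose $a\sim_{U_k}a$, and $b\cdot y\sim_{U_k}b\cdot y'$ whenever $y,y'$ are related in $\mathrm{El}_k(a)$. By Lemma 2.4(2), the set
$$Z=\{\nu(b\cdot y):(y,y)\in\mathrm{El}_k(a)\}$$
has a $k$-name. Its members are $k$-names, so by Lemma 2.4(3) the table $T=\{\langle q,w\rangle:q\in Z,\ w\in X_q\}$ has one too.

The PERs for $\Pi$, $\Sigma$ and $\mathrm W$ are defined by $L_0$-formulas from $\mathrm{El}_k(a)$, $T$ and $b$. For W this uses that a sequence of children is coded by a real. By Lemma 2.4(2) each of these PERs has a $k$-name, which by construction is an arithmetical function of the pair $(a,b)$. Lemma 2.4(4) now gives a fixed $e$ such that $(\{e\},(a,b))$ is a code for it.

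The other formers need only parts 2 and 4 of Lemma 2.4. The same is true of $U_k$ and $\mathrm{El}_k(a)$, which are defined by $L_{k+1}$-formulas. Since $\sim_{U_k}$ compares only the decoded relations, all codes respect it and all decoding equations hold. ∎

**Lemma 3.2** ($\mathsf K_n$). *Dependent bar recursion is valid.*

*Proof.* Let $B$ and $B'$ be the recursive programs (1) for related data $(d,G,H,Y)$ and $(d',G',H',Y')$. Call a pair $s\sim s'$ *bad* if $B\cdot s\sim_{C(s)}B'\cdot s'$ fails.

The stopping tests for $s$ and $s'$ agree. If they succeed, the pair is not bad, since $G\sim G'$. If they fail and no pair $(s*x,s'*x')$ with $x\sim_\tau x'$ is bad, then again it is not bad, since $H\sim H'$. So from a bad pair DC gives an infinite sequence $z_0,z_1,\dots$ of elements of $\tau$ such that the list $s_l$ of its first $l$ entries fails the stopping test for all large $l$.

Let $\alpha$ be the graph of $w\mapsto\bigcup_{i\in w}z_i$. Define $\alpha_l$ in the same way with $z_i$ replaced by $d$ for $i\ge l$. Then $\alpha\sim\alpha$ and $\alpha_l\sim\widehat{s_l}$ in $\mathbb N\to\tau$. In particular $Y\cdot\alpha=\{m\}$ for some $m$.

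The fact $m\in Y\cdot\alpha$ depends on a finite subset of $\alpha$, which is contained in $\alpha_l$ for all large $l$. For such $l$, the numeral $Y\cdot\widehat{s_l}=Y\cdot\alpha_l$ contains $m$ and so equals $\{m\}$. Taking also $l>m$ contradicts the failure of the stopping test. Hence no pair is bad. Equation (1) holds because $B$ is a fixed point. ∎

**Theorem 3.3.** *For every derivable judgement of $\mathsf{ML}^+_n$, the theory $\mathsf K_n$ proves that it is valid.*

*Proof.* We use induction on the derivation. The structural rules and the rules for $0,1,\mathbb N,+,{}^*,\Pi,\Sigma,\mathrm{Id}$, including equality reflection, are verified as in the usual PER models [3, 2]. This uses only $\beta$-conversion and number induction for $L_n$-formulas.

The relation for a W-type satisfies
$$u\sim v\iff u_0\sim_Av_0\ \wedge\ \forall y,y'\,(y\sim_{B(u_0)}y'\to u_1\cdot y\sim v_1\cdot y').$$
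By DC we have induction along the child relation on related pairs. This shows that $\sim$ is a PER and validates the recursor.

For Markov's principle, an element of $\neg\neg A$ shows classically that $A$ has an element. So the search terminates, with the same result for related inputs. The remaining rules are Lemmas 3.1 and 3.2. ∎

## 4. Main Result

We now interpret $\mathsf K_n$ in $\mathsf{ML}_n+\mathsf{BR}$. Function extensionality is not used.

### 4.1. Translation

**Definition 4.1.** A *proposition* $X$ consists of a type $X^+$ of witnesses, a type $X^-(u)$ of challenges for each $u:X^+$, default elements of these types, and a Boolean test $|X|(u,v)$. We define the following propositions, where $I$ is any inhabited type.

- A numerical equation has trivial witnesses and challenges, and its test is the equation. We let $\bot$ be $0=1$.
- For $X\wedge X'$, witnesses and challenges are pairs, and the test is the conjunction.
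- A witness for $X\to X'$ assigns to each $u:X^+$ a pair $(a,h)$ with $a:X'^+$ and $h:X'^-(a)\to X^-(u)$. A challenge is a pair $(u,b)$ with $b:X'^-(a)$. The test is $|X|(u,hb)\Rightarrow|X'|(a,b)$.
- A witness for $\forall i{:}I.X_i$ is an $f:\Pi i.X_i^+$. A challenge is a pair $(i,v)$, and the test is $|X_i|(fi,v)$.
- A witness for $\exists^*i{:}I.X_i$ is a pair $(i,u)$. Its challenges and test are those of $u$ in $X_i$.

We write $X\vdash X'$ for the type
$$\Pi u{:}X^+.\ \Sigma a{:}X'^+.\ \Pi b{:}X'^-(a).\ \big(|X'|(a,b)\ +\ \Sigma v{:}X^-(u).\,\neg|X|(u,v)\big).$$
A proposition *holds* if some witness passes all challenges. It *has closed types* if its types and defaults are closed, although its test may have parameters.

Since tests are decidable and defaults are available, $X\vdash X'$ is inhabited exactly when $X\to X'$ holds.

**Lemma 4.2** ($\mathsf{ML}_n$). *The relation $\vdash$ satisfies intuitionistic logic for $\bot,\wedge,\to,\forall,\exists^*$, the equality rules for numbers, and induction for all propositions.*

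*Proof.* Identity, cut and the rules for $\bot$, $\wedge$ and the quantifiers are immediate from the definition, using defaults for unused components.

Suppose $X\wedge X'\vdash X''$ and fix $u:X^+$. Each $u':X'^+$ gives a witness $a$. Each challenge $b$ is then either passed, or gives a pair $(v,v')$ failed by $(u,u')$. Let $hb$ be $v'$ in the second case and the default in the first. Either the resulting witness of $X'\to X''$ passes $(u',b)$, or $u$ fails $v$. Thus $X\vdash X'\to X''$. The converse follows by deciding $|X'|(u',hb)$.

The equality rules follow by deciding the equation and transporting. For induction, let $X$ be the conjunction of the base case and the step for $X'(k)$. We obtain $X\vdash X'(k)$ by $\mathbb N$-elimination on $k$. ∎

For $k<n$, let $\mathrm{Pred}_k$ be the type whose elements consist of codes in $U_k$ for witness and challenge types, their defaults, and a test with additional arguments $c:\mathcal B$ and $m:\mathbb N$. So $V:\mathrm{Pred}_k$ determines propositions $V[c,m]$, all with the same types. We put
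$$V(c,m):=\neg\forall c'\,\neg\big(c'=c\wedge V[c',m]\big).$$

A *classical formula* is built from numerical equations and such atoms by $\wedge,\to,\forall$. Its number and real variables occur only inside $L_0$-terms. The symbols $\vee$ and $\exists$ denote the usual negative abbreviations, so $\exists$ differs from $\exists^*$. Induction on formulas gives three facts.

- Classical formulas are equivalent to their double negations, so they obey classical logic.
- They respect equality of reals, and their types do not depend on their number and real variables.
- Consequently, if the types of $\varphi(c,m)$ have codes in $U_k$, then $\varphi$ is itself an element of $\mathrm{Pred}_k$, whose atom is equivalent to $\varphi(c,m)$. We call this *comprehension*.

For a proposition $P(x,y)$, define
$$\mathrm{WF}(P,c):=\forall f{:}\mathbb N\to\mathcal B.\ \neg\forall i\,P(f_{i-1},f_i),\qquad\text{where }f_{-1}=c.$$

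**Definition 4.3.** We translate $L_0$-formulas as classical formulas, and translate $J_{k+1}$ by recursion on $k$. Call $V$ *supported* if $V\subseteq\Gamma_k(V)$. Put

$$
\begin{aligned}
M(c,m)&:=\exists V{:}\mathrm{Pred}_k\,\big(V\text{ is supported}\wedge V(c,m)\big),\\
D(c)&:=\mathrm{WF}(\lambda x,y.\ y\prec_Mx,\ c),\\
J_{k+1}(c,m)&:=D(c)\wedge M(c,m).
\end{aligned}
$$

Every translated $L_n$-formula has closed types. When $k+1<n$, the type $\mathrm{Pred}_k$ has a code in $U_{k+1}$. By induction, the types of $L_k$-formulas therefore have codes in $U_k$ for all $k<n$. In particular, comprehension applies to $\Gamma_k(V)$ for $V:\mathrm{Pred}_k$.

### 4.2. Verification

The next lemma contains our only use of bar recursion. The proposition $Q$ in it need not be classical.

**Lemma 4.4** ($\mathsf{ML}_n+\mathsf{BR}$). *Let $P(x,y)$ and $Q(x)$ have closed types, with $P$ classical. Then*
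$$\mathrm{WF}(P,c)\ \wedge\ \forall x\,\big(\forall y\,(P(x,y)\to Q(y))\to Q(x)\big)\ \vdash\ Q(c).$$

*Proof.* Replacing $P$ by $\neg\neg P$, we may assume that its challenge type $P^-$ does not depend on the witness. Let $\Omega$ be the closed type of witnesses for $\mathrm{WF}(P,c)$, and put
$$\tau=\Omega\times\mathcal B\times P^+,\qquad \sigma=\Sigma a{:}Q^+.\,\big(Q^-(a)\to\mathbb N\times P^-\times\mathbb N\big).$$
For $z:\sigma$, write $z^{\mathrm w}$ for its first component and $z(b)$ for the value of its second component at $b$.

Let $\alpha:\mathbb N\to\tau$ have entries $(\omega_i,y_i,u_i)$. Applying $\omega_0$ to the sequences $(y_i)$ and $(u_i)$ gives a pair $(Y\alpha,Z\alpha):\mathbb N\times P^-$. This defines a closed term $Y$. Put
$$L(\alpha,i,v)=|P(y_{i-1},y_i)|(u_i,v),\qquad y_{-1}=c.$$
If $L(\alpha,Y\alpha,Z\alpha)$ is true, then $\omega_0$ fails the challenge formed by these two sequences. For a list $s:\tau^*$, let $y_s$ be the real in its last entry, or $c$ if $s$ is empty.

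Fix a witness $\omega$ for the first hypothesis and a witness for the second. The latter takes $x$ and a witness $g$ for $\forall y\,(P(x,y)\to Q(y))$. It returns $F(x,g):Q^+$, together with a map $K(x,g)$ sending challenges for $F(x,g)$ to challenges $(y,u,b')$ for $g$.

Given $w:\tau\to\sigma$, let $g_w$ send $y,u$ to the pair formed by $w(\omega,y,u)^{\mathrm w}$ and the map taking $b'$ to the middle component of $w(\omega,y,u)(b')$. Define
$$
G(s)=\big(\text{default},\ \lambda b.\,(Y\hat s,Z\hat s,0)\big),\qquad H(s)(w)=\big(F(y_s,g_w),\ \lambda b.\,(i,v,l+1)\big),
$$
where $(y,u,b')=K(y_s,g_w)(b)$ and $(i,v,l)=w(\omega,y,u)(b')$. Let $B=\mathsf{BR}(G,H,Y)$.

**Claim.** Suppose all entries of $s$ have first component $\omega$, and $B(s)(b)=(i,v,l)$. Then we can produce one of the following:

(a) a proof of $|Q(y_s)|(B(s)^{\mathrm w},b)$;

(b) a proof that $i<|s|$ and $L(\hat s,i,v)$ is false;

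(c) a challenge failed by the witness for one of the two hypotheses.

We use ordinary induction on a bound for $l$, for all $s$ and $b$ simultaneously. In each case we transport the statement along equation (1).

If $Y\hat s<|s|$, then $(i,v)=(Y\hat s,Z\hat s)$. The list $s$ is nonempty, so the first entry of $\hat s$ contains $\omega$. Deciding $L(\hat s,i,v)$ gives (b) or (c).

Otherwise $B(s)=H(s)(w)$ with $w=\lambda e.B(s*e)$. Let $(y,u,b')=K(y_s,g_w)(b)$ and $s'=s*(\omega,y,u)$. Then $B(s')(b')=(i,v,l-1)$, so the induction hypothesis applies to $s'$ and $b'$. Outcome (c), and outcome (b) with $i<|s|$, carry over to $s$.

In the remaining cases, either $|P(y_s,y)|(u,v)$ is false or $|Q(y)|(B(s')^{\mathrm w},b')$ is true. This says that $g_w$ passes $(y,u,b')$. So either (a) holds for $s$, or the witness for the second hypothesis fails the challenge $(y_s,g_w,b)$. The claim follows.

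For the empty list, outcome (b) is impossible. Hence $B(\langle\rangle)^{\mathrm w}$ is the required witness for $Q(c)$. ∎

Taking $Q=\bot$ shows that the translation of every instance of DC holds. Indeed, the second hypothesis then says $\forall x\exists y\,P(x,y)$, and the negation of $\mathrm{WF}(P,c)$ gives the sequence. With Lemma 4.2, this verifies the axioms of $\mathsf K_0$ for all $L_n$-formulas.

**Lemma 4.5** ($\mathsf{ML}_n$). *Let $Z(y)$ be classical, with types coded in $U_k$, and let $I=\mathcal B\times Z^+$. For every proposition $\psi(y,V)$,*
$$\forall y\,\big(Z(y)\to\exists^*V{:}\mathrm{Pred}_k\,\psi(y,V)\big)\ \vdash\ \exists^*W{:}I\to\mathrm{Pred}_k.\ \forall y\,\big(Z(y)\to\exists^*i\,\psi(y,Wi)\big).$$

*Proof.* A witness for the left side sends $y,u$ to some $((V,a),h)$. Put $W(y,u)=V$, and send $y,u$ to $(((y,u),a),h)$. The challenges and tests on the two sides coincide. ∎

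The index type $I$ has a code in $U_k$, so the union of the family $W$ is again in $\mathrm{Pred}_k$. We need $\exists^*$ in the hypothesis in order to read off $W$, and Lemma 4.4 is what provides it.

**Lemma 4.6** ($\mathsf{ML}_n+\mathsf{BR}$). *For each $k<n$, the translations of the axioms for $J_{k+1}$ hold.*

*Proof.* We reason in the logic of Lemma 4.2, writing $\Gamma=\Gamma_k$ and $J=J_{k+1}$. By monotonicity, unions of supported predicates are supported, and $\Gamma(V)$ is supported if $V$ is. In particular $M\subseteq\Gamma(M)$.

By its definition, $D(c)$ holds if and only if $D(c')$ holds for all $c'\prec_Mc$. Applying Lemma 4.4 to $D(x)\to Q(x)$, we may prove a statement $Q$ with closed types on $D$ by induction along $\prec_M$.

**Step 1.** *$M$ is single-valued on $D$.* This follows by induction from $M\subseteq\Gamma(M)$ and Lemma 2.3(2).

**Step 2.** *If $D(c)$, then $\exists^*V{:}\mathrm{Pred}_k\,(V\text{ is supported}\wedge c\in\operatorname{dom}V)$.* Assume this for all $c'\prec_Mc$.

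Let $V:\mathrm{Pred}_k$ be supported. Then $V\subseteq M$, so the induction hypothesis applies to all $c'\prec_Vc$. Lemma 4.5, with $Z(c')$ the formula $c'\prec_Vc$, gives a family $W$. By comprehension,
$$V^\sharp(x,m):=\exists i{:}I\,\big(Wi\text{ is supported}\wedge Wi(x,m)\big)$$
is an element of $\mathrm{Pred}_k$. It is supported, and its domain contains every $c'\prec_Vc$.

Apply this construction twice, to obtain $V_1=\emptyset^\sharp$ and $V_2=V_1^\sharp$. Then $\Gamma(V_1\cup V_2)$ is a supported element of $\mathrm{Pred}_k$. By Lemma 2.3(4), its domain contains $c$.

**Step 3.** *$\Gamma(J)\subseteq J$.* Suppose $\Gamma(J)(c,m)$. We have $J\subseteq M$, and $M$ is single-valued on $\operatorname{dom}J$ by Step 1. By Lemma 2.3(3), every $c'\prec_Mc$ lies in $\operatorname{dom}J\subseteq D$. Hence $D(c)$.

By Step 2, $M(c,m')$ holds for some $m'$. Now both $\Gamma(M)(c,m)$ and $\Gamma(M)(c,m')$ hold, so $m=m'$ by Step 1 and Lemma 2.3(2). Thus $J(c,m)$.

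**Step 4.** *If $\Gamma(\varphi)\subseteq\varphi$, then $J\subseteq\varphi$.* We show $\forall m\,(M(c,m)\to\varphi(c,m))$ on $D$ by induction. If $M(c,m)$, then $\Gamma(M)(c,m)$. The induction hypothesis and Lemma 2.3(1) give $\Gamma(\varphi)(c,m)$, hence $\varphi(c,m)$. ∎

**Theorem 4.7.** *Let $n\ge1$ and let $\theta$ be primitive recursive. The following are equivalent.*

1. *$\mathsf K_n$ proves $\forall x\exists k\,\theta(\bar xk)$.*
2. *$\mathsf{ML}_n+\mathsf{BR}$ has a closed term of type $\Pi x{:}\mathcal B.\,\Sigma k{:}\mathbb N.\,\theta(\bar xk)$.*
3. *$\mathsf{ML}_n^+$ has a closed term of this type.*

*Proof.* Assume 1. By Lemmas 4.2, 4.4 and 4.6, the proposition $\forall x\,\neg\forall k\,\neg\theta(\bar xk)$ holds. Apply its witness to $x$ and to the default witness for $\forall k\,\neg\theta(\bar xk)$. The result contains a number $k$, and passing the test means that $\theta(\bar xk)$ is true. This gives 2, and 2 implies 3.

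Assume 3, with term $t$. For a real $x$, let $\tilde x\in P\omega$ be the graph of $w\mapsto\{x(i):i\in w\}$. Then $\tilde x\sim\tilde x$ in $\mathcal B$. By Theorem 3.3, $\mathsf K_n$ proves that $(t\cdot\tilde x)_0$ is a numeral $\{k\}$ with $\theta(\bar xk)$. ∎

A closed term $t:\mathcal B\to\mathbb N$ *defines* the functional $F$ such that $t\cdot\tilde x=\{F(x)\}$. A functional is *provably recursive* in $\mathsf K_n$ if it has the form $x\mapsto\rho(\bar x(\mu k.\theta(\bar xk)))$, where $\rho,\theta$ are primitive recursive and $\mathsf K_n\vdash\forall x\exists k\,\theta(\bar xk)$. Number-theoretic functions are a special case.

**Corollary 4.8.** *For $n\ge1$, the theories $\mathsf{ML}_n+\mathsf{BR}$ and $\mathsf{ML}_n^+$ define the same functionals of type 2, namely the provably recursive functionals of $\mathsf K_n$.*

*Proof.* If $t$ is a term of $\mathsf{ML}_n^+$, the relation $m\in t\cdot\tilde x$ is $\Sigma^0_1$ in $x$. By Theorem 3.3, $\mathsf K_n$ proves that exactly one $m$ satisfies it. So $t$ defines a provably recursive functional. Conversely, Theorem 4.7 gives a term of $\mathsf{ML}_n+\mathsf{BR}$ bounding $\mu k.\theta(\bar xk)$, and bounded search does the rest. ∎

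**Remark 4.9.** The upper bound also covers the double negation shift, which $\mathsf{ML}_n^+$ proves for every family $A(k)$. Assume $\Pi k.\neg\neg A(k)$ and $\neg\Pi k.A(k)$. Take $\tau=(\Sigma k.A(k))+1$, and call a list *good* if its $i$-th entry has the form $\mathrm{inl}(i,a)$ for each $i$. Markov's principle gives a $Y$ that locates an entry not of this form in any infinite sequence. Dependent bar recursion then proves that no list is good, which is absurd for the empty list. We leave open whether the double negation shift alone reaches $\mathsf K_n$.

### 4.3. Illustrative Example

Consider truth for $L_n$, where $n\ge0$. In $\mathsf K_{n+1}$, the recursion theorem turns the cases in the proof of Lemma 2.4(2) into a single program. It takes the code of an $L_n$-formula and an assignment, and evaluates the formula. By induction on formulas, it always converges and satisfies Tarski's clauses.

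Every axiom of $\mathsf K_n$ is true in this sense, because $\mathsf K_{n+1}$ has the same schemes for formulas that mention the program. So $\mathsf K_{n+1}$ proves that all $\Pi^0_2$ theorems of $\mathsf K_n$ are true. Enumerating proofs, list the provably recursive functions of $\mathsf K_n$ as $f_0,f_1,\dots$. Then $k\mapsto f_k(k)+1$ is provably recursive in $\mathsf K_{n+1}$, but not in $\mathsf K_n$.

The provably recursive functions of $\mathsf K_0$ are those of $\mathsf T+\mathsf{BR}$ and of System F [22, 7]. Corollary 4.8 therefore gives the following.

**Corollary 4.10.** *The theory $\mathsf{ML}_1+\mathsf{BR}$ defines a number-theoretic function that is definable neither in $\mathsf T+\mathsf{BR}$ nor in System F. For $n\geq1$, $\mathsf{ML}_{n+1}+\mathsf{BR}$ defines one that is not definable in $\mathsf{ML}_n^+$.*

### 4.4. Comparison with Third-Order Arithmetic

Add to $L_0$ variables for predicates, now called *classes*. A formula is *elementary* if it has no class quantifiers. The base theory is $\mathsf K_0$, with induction and DC for all formulas, together with elementary comprehension. We consider two extensions.

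- $\mathsf{ETR}$ says that every elementary recursion along a class relation without infinite descending sequences has a solution. Modulo choice, this is determinacy of clopen games on the reals [18].
- $\Sigma^2_1\text{-}\mathsf{AC}$ adds $\forall x\exists V\,\varphi(x,V)\to\exists W\forall x\,\varphi(x,W_x)$ for elementary $\varphi$, where $W_x$ is the section of $W$ at $x$. As usual, this implies $\Delta^2_1$-comprehension.

**Theorem 4.11.** *Every provably recursive function of $\mathsf{ETR}$ is definable in $\mathsf{ML}_1+\mathsf{BR}$. The functions definable in $\bigcup_n\mathsf{ML}^+_n$ form a proper subclass of the provably recursive functions of $\Sigma^2_1\text{-}\mathsf{AC}$.*

*Proof.* For the first claim, interpret classes in $\mathsf K_1$ as the sets having $0$-names. Elementary comprehension is Lemma 2.4(2). Class quantifiers become real quantifiers, so induction and DC hold.

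Given an elementary recursion along $\lhd$, the recursion theorem gives a program that evaluates the defining formula at stage $y$. It answers a query about stage $y'$ by testing $y'\lhd y$ and, if this holds, calling itself at $y'$. If it converges at all stages $y'\lhd y$, it converges at stage $y$. By DC it converges everywhere, and so names a solution. Now apply Corollary 4.8.

For the second claim, work in $\Sigma^2_1\text{-}\mathsf{AC}$ and suppose that a class codes $J_1,\dots,J_k$. Define $M,D,J$ as in Definition 4.3, with classes in place of $\mathrm{Pred}_k$. The proof of Lemma 4.6 applies with $\exists$ in place of $\exists^*$: DC replaces Lemma 4.4, and choice replaces Lemma 4.5. So the formula $J$ satisfies closure and leastness.

We claim that $J(c,m)$ is equivalent to each of the following.

(Σ) Some supported $V$ satisfies $V(c,m)$ and has no infinite $\prec_V$-descending sequence from $c$.

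(Π) No supported $V$ has an infinite $\prec_V$-descending sequence from $c$, or satisfies $V(c,m')$ with $m'\ne m$.

Both follow from $J(c,m)$, using Step 1 and the fact that supported classes are contained in $M$. From (Σ) we get $J(c,m)$ by induction along $\prec_V$, using Lemma 2.3(1) and closure.

Now assume (Π). By choice and taking a union, any infinite $\prec_M$-descending sequence is $\prec_V$-descending for a single supported $V$. Hence $D(c)$. By Step 2, $M$ has a value at $c$, and by (Π) this value is $m$.

Thus $J$ is $\Delta^2_1$ and exists as a class. By induction, suitable classes $J_1,\dots,J_n$ exist for every $n$. As in Section 4.3, $J_{n+1}$ gives a satisfaction class for $L_n$ in which all axioms of $\mathsf K_n$ are true. Hence $\Sigma^2_1\text{-}\mathsf{AC}$ proves that all $\Pi^0_2$ theorems of $\bigcup_n\mathsf K_n$ are true. Diagonalisation and Corollary 4.8 finish the proof. ∎

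One type lower the order is the opposite: $\Sigma^1_1$ choice is weaker than arithmetical transfinite recursion. Sato [16] studied reversals of this kind, which arise because well-foundedness of a relation on the reals is an elementary property. The same fact is what makes W-types cost nothing in Lemma 3.1.

## References

1. P. Aczel, The strength of Martin-Löf's intuitionistic type theory with one universe, *Proceedings of the Symposiums on Mathematical Logic in Oulu 1974 and Helsinki 1975*, 1977.
2. S. Allen, A non-type-theoretic definition of Martin-Löf's types, *LICS*, 1987.
3. M. Beeson, Recursive models for constructive set theories, *Ann. Math. Logic* 23 (1982).
4. T. Coquand and A. Spiwack, A proof of strong normalisation using domain theory, *Log. Methods Comput. Sci.* 3(4:12) (2007).
5. S. Feferman, Iterated inductive fixed-point theories: application to Hancock's conjecture, *Patras Logic Symposion*, 1982.
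6. W. Friedrich, Spielquantorinterpretation unstetiger Funktionale der höheren Analysis, *Arch. Math. Logik* 24 (1984); Gödelsche Funktionalinterpretation für eine Erweiterung der klassischen Analysis, *Z. Math. Logik Grundlag. Math.* 31 (1985).
7. J.-Y. Girard, *Interprétation fonctionnelle et élimination des coupures de l'arithmétique d'ordre supérieur*, thesis, Paris VII, 1972.
8. K. Gödel, Über eine bisher noch nicht benützte Erweiterung des finiten Standpunktes, *Dialectica* 12 (1958).
9. W. A. Howard, Functional interpretation of bar induction by bar recursion, *Compositio Math.* 20 (1968).
10. T. Kawai, Representing definable functions of HA^ω by neighbourhood functions, *Ann. Pure Appl. Logic* 170 (2019).
11. S. C. Kleene, Recursive functionals and quantifiers of finite types I, *Trans. Amer. Math. Soc.* 91 (1959).
12. Y. N. Moschovakis, Hyperanalytic predicates, *Trans. Amer. Math. Soc.* 129 (1967).
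13. S. Moss and T. von Glehn, Dialectica models of type theory, *LICS*, 2018.
14. D. Normann, Closing the gap between the continuous functionals and recursion in ³E, *Arch. Math. Logic* 36 (1997).
15. P. Oliva and S. Steila, A direct proof of Schwichtenberg's bar recursion closure theorem, *J. Symb. Logic* 83 (2018).
16. K. Sato, Relative predicativity and dependent recursion in second-order set theory and higher-order theories, *J. Symb. Logic* 79 (2014); Full and hat inductive definitions are equivalent in NBG, *Arch. Math. Logic* 54 (2015).
17. B. Scarpellini, A model for barrecursion of higher types, *Compositio Math.* 23 (1971).
18. N. Schweber, Transfinite recursion in higher reverse mathematics, *J. Symb. Logic* 80 (2015).
19. H. Schwichtenberg, On bar recursion of types 0 and 1, *J. Symb. Logic* 44 (1979).
20. D. Scott, Data types as lattices, *SIAM J. Comput.* 5 (1976).
21. A. Setzer, Well-ordering proofs for Martin-Löf type theory, *Ann. Pure Appl. Logic* 92 (1998).
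22. C. Spector, Provably recursive functionals of analysis, *Proc. Sympos. Pure Math.* 5 (1962).
23. C. Xu, The Gentzen-style monadic translation of Gödel's System T revisited, arXiv:2610.05187 (2026).
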